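# A short proof of the scaling limit for Crump–Mode–Jagers processes with immigration

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Xu (arXiv:1809.05931) showed that nearly critical homogeneous Crump–Mode–Jagers processes with immigration converge in Skorokhod space to a continuous-state branching process with immigration. We give a short proof that uses no Volterra resolvents and no Fourier analysis. The total residual lifetime of the population is a semimartingale with explicit drift and bracket. A quantitative Choquet–Deny lemma shows that it is asymptotically proportional to the population size, uniformly in time. The proof needs only a Lindeberg condition on the lifetimes, in place of a moment of order greater than two. We also correct two constants in the limit equation.

## 1. Introduction

### 1.1 The theorem

The $n$-th population starts with $Z_n(0)$ ancestors. An individual that arrives at time $s$ with lifetime $y$ is alive during $[s,s+y)$. The following ingredients are independent.

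- Individuals other than ancestors have i.i.d. lifetimes distributed as $L_n$.
- Each living individual gives birth at rate $\lambda_n$. A litter has size $k\ge1$ with probability $p_{n,k}$.
- Batches of immigrants arrive at rate $\zeta_n$. A batch has size $k\ge1$ with probability $q_{n,k}$.

Let $Z_n(t)$ be the number of individuals alive at time $t$. Given a time scale $\gamma_n\to\infty$, put $X_n(t)=Z_n(\gamma_nt)/n$ and

$$\eta_n=EL_n,\qquad \sigma_n=\tfrac12EL_n^2,\qquad m_n=\sum_kkp_{n,k},\qquad a_n=\sum_kkq_{n,k},$$

$$f_n(r)=\frac{P(L_n>r)}{\eta_n}\quad(r\ge0),\qquad \pi_{n,k}=\gamma_np_{n,k+1}+\frac{\gamma_n}{n}q_{n,k}\quad(k\ge1).$$

Note that $f_n$ is a nonincreasing probability density. Our hypotheses are as follows.

**(H1)** $(\lambda_n,\eta_n,\sigma_n)\to(\lambda,\eta,\sigma)\in(0,\infty)^3$, and the following finite limits exist:
$$\frac{\gamma_n}{n}\to\gamma_*,\quad \zeta_n\to\zeta,\quad \gamma_n(1-\lambda_n\eta_n)\to b,\quad \gamma_n(1-m_n)\to m,\quad \frac{\gamma_n}{n}a_n\to a.$$
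In particular $\lambda\eta=1$, and $\sum_kk\pi_{n,k}=\gamma_n(m_n-1)+\gamma_na_n/n$ is bounded.

**(H2)** $\displaystyle\lim_{K\to\infty}\limsup_{n\to\infty}\Big(E[L_n^2;L_n>K]+\sum_{k>K}k\pi_{n,k}\Big)=0.$

**(H3)** Given $Z_n(0)$, the lifetimes of the ancestors are i.i.d. with a density at most $(1+\varepsilon_n)f_n$, where $\varepsilon_n\to0$.

**Theorem 1.** *Assume (H1)–(H3) and $X_n(0)\Rightarrow X(0)$. Then $X_n\Rightarrow X$ in the Skorokhod space $D(\mathbb R_+,\mathbb R_+)$, where $X$ is the unique nonnegative solution of*

$$dX=(c_0-c_1X)\,dt+\sqrt{c_2X}\,dB,\qquad c_0=\frac{\eta^2a\zeta}{\sigma},\quad c_1=\frac{\eta(b+m)}{\sigma},\quad c_2=\frac{2\gamma_*\eta}{\sigma},\tag{1}$$

*and $B$ is a standard Brownian motion.*

### 1.2 Previous work

Sagitov [10] proved convergence of finite-dimensional distributions for a class of critical Crump–Mode–Jagers processes. Lambert, Simatos and Zwart [9] proved functional convergence in the subcritical case with single births and no immigration, under a second moment assumption. They used local times of Lévy processes and results on processor-sharing queues.

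The general result, which allows litters, immigration and drift of either sign, is due to Xu [12, Theorem 4.5]. His proof writes $Z_n$ as the solution of a stochastic Volterra equation and studies the resolvent by Fourier analysis and a local limit theorem. It then controls five error processes, using fractional moments and interpolation, and applies the Kurtz–Protter theory of infinite-dimensional stochastic integrals. In [13], Xu treats multitype processes with general characteristics by the same resolvent method, which extends that of Jaisson and Rosenbaum [8]. I know of no other proof at the generality of [12]. The multitype results of [13] are not considered here.

### 1.3 What is new

The main contribution is the proof in Section 2. Its idea is as follows. On the unscaled time axis, the law of large numbers makes $x=Z_n/n$ an approximate solution of $x=f_n*x$. Bounded approximate solutions of this equation are nearly constant over a lifetime. Hence the total residual lifetime is close to $(\sigma/\eta)Z_n$, and the classical diffusion approximation theorem applies to it. Apart from that theorem and the well-posedness of (1), we use only basic facts about martingales and Poisson processes.

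Section 3 deduces Xu's theorem and establishes three further points.

1. Our hypotheses are weaker. Xu assumes moments of order $2\alpha$ for lifetimes and of order $\alpha$ for litters and batches, with $\alpha>1$.
2. The limit equation in [12] is written with jump terms, but the hypotheses of [12] force these terms to vanish. So no case is lost in (1).
3. That equation has a spurious factor $\lambda$ in its immigration and noise terms. It is exactly (1) when $\lambda=1$, and must be replaced by (1) in general.

Comparing a head count with a workload is the *state space collapse* method of Bramson [1] and Williams [11]. Gromoll [5] applied it to processor sharing, and its relevance to branching processes is discussed in [9, Section 6]. Lemma 2 below is a quantitative form of the Choquet–Deny theorem [2]. Its proof is a finite version of the classical exchangeability argument [3], using Hoeffding's projection [6]. I claim no novelty for these ingredients separately.

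## 2. Proof of Theorem 1

### 2.1 A deterministic lemma

**Lemma 2.** *Let $f$ be a probability density on $(0,\infty)$. Let $x:(-\infty,\tau]\to[0,\infty)$ be measurable, with $x\le R$ on $(-\infty,\tau)$. Suppose that*
$$\Big|x(t)-\int_0^\infty f(s)x(t-s)\,ds\Big|\le\Delta\qquad\text{for all }t\le\tau.$$
*Then, for all $t\le\tau$ and all integers $k\ge1$,*
$$\int_0^\infty f(s)\,|x(t-s)-x(t)|\,ds\le \frac R{\sqrt k}+2k\Delta.$$

*Proof.* Let $\xi_1,\dots,\xi_k$ be i.i.d. with density $f$. Put $U=x(t-\xi_1-\dots-\xi_k)$ and $U_i=E[U\mid\xi_i]-EU$. The $U_i$ are i.i.d. and centred, and $E[UU_i]=EU_i^2$. Hence
$$0\le E\Big(U-\sum_iU_i\Big)^2=EU^2-kEU_1^2,$$
so $E|U_1|\le R/\sqrt k$. Iterating the hypothesis gives $|EU-x(t)|\le k\Delta$ and $|E[U\mid\xi_1]-x(t-\xi_1)|\le(k-1)\Delta$. Thus $|x(t-\xi_1)-x(t)|\le|U_1|+2k\Delta$. Take expectations. ∎

### 2.2 Set-up

By Skorokhod's representation theorem and conditioning, we may assume that $X_n(0)$ is deterministic and converges. Suppressing deaths gives a Markov branching process with immigration and finite means. So there is no explosion, and $EZ_n(t)$ is locally bounded in $t$.

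Time is not rescaled until Section 2.5, and we often omit the index $n$. Put $x(t)=Z_n(t)/n$ for $t\ge0$, and **extend $x$ to the past by $x(t)=x(0)$ for $t<0$**. For $t,r\ge0$ let

$$G(t,r)=\frac1n\#\{\text{individuals alive at time }t\text{ with residual lifetime}>r\},\qquad w(t)=\int_0^\infty G(t,r)\,dr.$$

Thus $G(t,0)=x(t)$, and $nw(t)$ is the total residual lifetime. Write $f=f_n$, $\bar F(r)=\int_r^\infty f$ and $\kappa_n(K)=E[L_n^2;L_n>K]$. By Fubini's theorem,

$$\int_0^\infty\bar F=\frac{\sigma_n}{\eta_n},\qquad \int_K^\infty\bar F=\frac{E[((L_n-K)^+)^2]}{2\eta_n}\le\frac{\kappa_n(K)}{2\eta_n}.\tag{2}$$

Fix $T>0$ and $R>\sup_nX_n(0)$, and put

$$\tau=\gamma_nT\wedge\inf\{t\ge0:x(t)>R\},\qquad \|g\|=\sup_{0\le t\le\tau}|g(t)|.$$

Constants $C$ may depend on $R$ and $T$, but not on $n$ or $K$. Note that $\gamma_n\le Cn$.

We construct the births by thinning. Take a Poisson process of points $(s,z)\in(0,\infty)^2$ with intensity $\lambda_n\,ds\,dz$. Mark each point with an independent litter, that is, a size and a list of lifetimes. The litter is born at time $s$ if $z\le Z_n(s-)$. The filtration reveals each marked point, and each immigrant's lifetime, at its arrival time. The ancestors' lifetimes are revealed at time $0$.

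Call the first member of each litter a *firstborn*. Call the other members, and all immigrants, *extras*. Let $N$ be the point process of pairs $(s,y)=(\text{birth time},\text{lifetime})$ of the firstborns born in $(0,\tau]$. Its compensator is

$$\hat N(ds,dy)=n\lambda_nx(s)1_{\{s<\tau\}}\,ds\,P(L_n\in dy).$$

Keeping all points with $s\le\gamma_nT$ and $z\le nR$ gives a Poisson process $\Pi\ge N$ on $(0,\gamma_nT]\times\mathbb R_+$. Its intensity is $\rho\,ds\,P(L_n\in dy)\ge\hat N$, where $\rho=n\lambda_nR$. We have

$$\rho\le Cn,\qquad \rho\gamma_nT\le Cn^2.\tag{3}$$

Finally, for a Borel function $h$ with $0\le h(y)\le1+y$, let $J_h(t)=n^{-1}\sum h(y)$, where the sum is over the lifetimes $y$ of the extras that arrive in $(0,t]$. Its compensator is

$$\hat J_h(t)=Eh(L_n)\int_0^t\Big(\lambda_n(m_n-1)x(s)+\frac{\zeta_na_n}{n}\Big)ds.$$

By (H1),

$$\hat J_h\text{ has slope at most }C\,Eh(L_n)/\gamma_n\text{ on }[0,\tau],\qquad EJ_h(\tau)\le C\,Eh(L_n).\tag{4}$$

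We write $J_1$ and $J_{\rm id}$ for the cases $h(y)=1$ and $h(y)=y$.

### 2.3 Three estimates

**Lemma 3 (extras).** *For each $h$ as above, $E\|J_h-\hat J_h\|\to0$. Moreover, if $ne(t)$ is the number of extras alive at time $t$, then $E\|e\|\to0$.*

*Proof.* Before $\tau$, groups of exactly $k$ extras arrive at rate
$$n\lambda_nx(s)p_{n,k+1}+\zeta_nq_{n,k}\le Cn\pi_{n,k}/\gamma_n.$$
So their expected number up to $\tau$ is at most $Cn\pi_{n,k}$. Each produces a jump of $J_h$ with mean at most $Ck/n$ and second moment at most $Ck^2/n^2$. Use Doob's $L^2$ inequality for the groups with $k\le K$, and first moments for the rest. This gives

$$E\|J_h-\hat J_h\|\le C\Big(\frac Kn\sum_{k\le K}k\pi_{n,k}\Big)^{1/2}+C\sum_{k>K}k\pi_{n,k}.$$

Let $n\to\infty$ and then $K\to\infty$, using (H2).

An extra alive at time $t$ either arrived after time $t-K$ or has lifetime greater than $K$. So (4) gives
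$$\|e\|\le2\|J_1-\hat J_1\|+CK/\gamma_n+J_{\rm id}(\tau)/K.$$
Take expectations, with $K=\sqrt{\gamma_n}$. ∎

**Lemma 4 (law of large numbers).** *For each fixed $K$,*
$$\Delta_n:=\sup_{0\le t\le\tau,\ 0\le r\le K}\Big|G(t,r)-\int_0^\infty f(r+s)x(t-s)\,ds\Big|\to0\quad\text{in probability.}$$

*Proof.* The extras are negligible by Lemma 3. We match the ancestors with the part $s>t$ of the integral, and the firstborns with the part $s\le t$. Put $u=t+r$.

*Ancestors.* The part $s>t$ equals $x(0)\bar F(u)$. The ancestors contribute $n^{-1}$ times the number of their lifetimes that exceed $u$. By (H3), this contribution has mean within $R\varepsilon_n$ of $x(0)\bar F(u)$, and its variance is at most $R/n$. Both expressions are monotone in $u$, and $\bar F$ is continuous. As in the Glivenko–Cantelli theorem, Chebyshev's inequality at finitely many quantiles of $\bar F$ shows that their difference tends to $0$ in probability, uniformly in $u$.

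*Firstborns.* They contribute $N(D(t,u))/n$, where $D(t,u)=\{(s,y):0<s\le t,\ s+y>u\}$. For $t\le\tau$,
$$\frac1n\hat N(D(t,u))=\lambda_n\eta_n\int_0^tf(r+s)x(t-s)\,ds.$$
This integral is at most $R$, and $\lambda_n\eta_n\to1$. It therefore suffices to show that $(N-\hat N)(D(t,u))/n\to0$ in probability, uniformly over $0\le t\le u\le\gamma_nT+K$.

Let $D$ be a deterministic Borel set with $\hat N(D)\le Cn$. The exponential supermartingale of a counting process gives
$$E\exp\big(\vartheta N(D)-(e^\vartheta-1)\hat N(D)\big)\le1\qquad(\vartheta\in\mathbb R).$$
Take $\vartheta=\pm n^{-1/2}$, so that $e^\vartheta-1\le\vartheta+1/n$. Markov's inequality yields

$$P\big(|N(D)-\hat N(D)|>\delta n\big)\le Ce^{-\delta\sqrt n}.\tag{5}$$

Fix $\delta\in(0,1)$. Write $t_-=\delta\lfloor t/\delta\rfloor$ and $t_+=t_-+\delta$, and likewise for $u$. Then
$$D^-:=D(t_-,u_+)\subset D(t,u)\subset D(t_+,u_-)=:D^+.$$
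On $D^+\setminus D^-$, either $s\in(t_-,t_+]$ or $s+y\in(u_-,u_+]$. Hence $\hat N(D^+\setminus D^-)\le2\rho\delta$. Since $\hat N(D(t,u))\le\rho\eta_n$, we also have $\hat N(D^\pm)\le Cn$.

Only $O(n^2)$ different sets $D^\pm$ occur. By (5), with probability tending to one they all satisfy $|N(D^\pm)-\hat N(D^\pm)|\le\delta n$. On that event, for all $t$ and $u$ under consideration,
$$|(N-\hat N)(D(t,u))|\le\delta n+2\rho\delta\le C\delta n.$$
Here $C$ does not depend on $\delta$, which is arbitrary. ∎

**Lemma 5 (long lives).** *For all $K\ge1$,*
$$E\Big\|\int_K^\infty G(\cdot,r)\,dr\Big\|\le C\sqrt{\kappa_n(K)}.$$

*Proof.* Write $\kappa=\kappa_n(K)$. Since $\kappa\le2\sigma_n$, we have $\kappa\le C\sqrt\kappa$. An individual with arrival time $s\le t$ and lifetime $y$ contributes $(s+y-t-K)^+/n$ to the integral. This vanishes unless $y>K$.

The contribution of the ancestors is largest at $t=0$, where its mean is at most $C\int_K^\infty\bar F\le C\kappa$, by (H3) and (2). The extras contribute at most $J_h(\tau)$ with $h(y)=y1_{\{y>K\}}$, which has mean at most $C\kappa$ by (4).

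The firstborns contribute at most $V(t)/n$, where
$$V(t)=\sum_{(s,y)\in\Pi,\ y>K}(s+y-t)^+1_{\{s\le t\}},\qquad EV(t)\le\rho\kappa/2.$$
The identity $(s+y-t)^+1_{\{s\le t\}}=\int_0^1y1_{\{s\le t<s+uy\}}\,du$ gives
$$V(t)=\int_0^1\big(V_0(t)-V_u(t)\big)\,du,\qquad V_u(t):=\sum_{(s,y)\in\Pi,\ y>K}y1_{\{s+uy\le t\}}.$$
For fixed $u$, the increments of $V_u$ over disjoint intervals depend on $\Pi$ in disjoint regions, so they are independent. Thus $V_u-EV_u$ is a martingale in its own filtration, with terminal variance $\rho\gamma_nT\kappa$. Apply Doob's inequality for each $u$, integrate over $u$, and use (3):
$$E\sup_tV(t)\le\rho\kappa/2+4\sqrt{\rho\gamma_nT\kappa}\le Cn\sqrt\kappa.\qquad∎$$

### 2.4 Population size is proportional to residual lifetime

**Proposition 6.** $\|w-(\sigma/\eta)x\|\to0$ *in probability.*

*Proof.* Fix $K\ge1$ and let $\Delta_n$ be as in Lemma 4. Taking $r=0$ there shows that each path of $x$ satisfies the hypothesis of Lemma 2 with $\Delta=\Delta_n$; for $t<0$ the hypothesis is trivial. It also shows that $\|x\|\le R+\Delta_n$.

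Now use $\bar F(r)=\int_0^\infty f(r+s)\,ds$ and $f(r+s)\le f(s)$. For $0\le t\le\tau$, $0\le r\le K$ and $k\ge1$, Lemma 2 gives

$$|G(t,r)-x(t)\bar F(r)|\le\Delta_n+\int_0^\infty f(s)|x(t-s)-x(t)|\,ds\le(2k+1)\Delta_n+\frac R{\sqrt k}.$$

Integrating over $r$ and using (2), we obtain

$$\Big\|w-\frac{\sigma_n}{\eta_n}x\Big\|\le K\Big((2k+1)\Delta_n+\frac R{\sqrt k}\Big)+\Big\|\int_K^\infty G(\cdot,r)\,dr\Big\|+(R+\Delta_n)\frac{\kappa_n(K)}{2\eta_n}.$$

Let $n\to\infty$, then $k\to\infty$, then $K\to\infty$, using Lemmas 4 and 5 and (H2). Since $\sigma_n/\eta_n\to\sigma/\eta$, the result follows. ∎

### 2.5 The diffusion limit

We use the following special case of the standard diffusion approximation theorem.

**Theorem A** ([4, Chapter 7, Theorem 4.1]). *Let $\mu$ and $v\ge0$ be continuous on $\mathbb R$. Suppose that $dY=\mu(Y)\,dt+\sqrt{v(Y)}\,dB$ has a nonexploding solution, unique in law, for every initial law. Let $Y_n=Y_n(0)+A_n+M_n$, where $Y_n(0)\to Y(0)$ are constants, $A_n$ is continuous and adapted, and $M_n$ is a square-integrable martingale with continuous predictable bracket $\langle M_n\rangle$. Both $A_n$ and $M_n$ start at $0$. Put*
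$$S_n^\ell=\inf\{t:|Y_n(t)|\vee|Y_n(t-)|\ge\ell\}.$$
*Suppose that for all $\ell,T>0$, with suprema over $t\le T\wedge S_n^\ell$,*

1. *$E\sup|M_n(t)-M_n(t-)|^2\to0$;*
2. *$\sup\big|A_n(t)-\int_0^t\mu(Y_n)\,ds\big|+\sup\big|\langle M_n\rangle_t-\int_0^tv(Y_n)\,ds\big|\to0$ in probability.*

*Then $Y_n\Rightarrow Y$ in $D(\mathbb R_+,\mathbb R)$.*

We take $\mu(y)=c_0-c_1y$ and $v(y)=c_2y^+$. This equation is well posed by the Yamada–Watanabe theorem. Since $c_0\ge0$, solutions started in $\mathbb R_+$ stay there [7, Chapter IV, Theorem 3.2 and Example 8.2].

Let $M(t)$ be $n^{-1}$ times the total lifetime of all firstborns born by time $t$, minus its compensator $\lambda_n\eta_n\int_0^tx\,ds$. This is a square-integrable martingale with $\langle M\rangle_t=(2\lambda_n\sigma_n/n)\int_0^tx\,ds$. Each arrival adds its lifetime to $nw$, and each living individual uses up lifetime at unit rate. Therefore

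$$w(t)-w(0)=\int_0^t\Big(\frac{\eta_n\zeta_na_n}{n}-(1-\lambda_n\eta_nm_n)x(s)\Big)ds+M(t)+(J_{\rm id}-\hat J_{\rm id})(t).\tag{6}$$

Define $M_n(t)=(\eta/\sigma)M(\gamma_nt)$ and
$$Y_n(t)=X_n(0)+\int_0^t\big(c_{0,n}-c_{1,n}X_n(s)\big)\,ds+M_n(t),$$
where
$$c_{0,n}=\frac\eta\sigma\,\eta_n\zeta_n\frac{\gamma_na_n}{n},\qquad c_{1,n}=\frac\eta\sigma\,\gamma_n(1-\lambda_n\eta_nm_n).$$
Then $\langle M_n\rangle_t=c_{2,n}\int_0^tX_n\,ds$, with $c_{2,n}=2(\eta/\sigma)^2\lambda_n\sigma_n\gamma_n/n$. By (H1), $c_{i,n}\to c_i$ for $i=0,1,2$.

Multiply (6) by $\eta/\sigma$, and apply Lemma 3 and Proposition 6. For every $T$ and every sufficiently large $R$, this gives

$$\sup_{t\le\tau/\gamma_n}|X_n(t)-Y_n(t)|\to0\quad\text{in probability.}\tag{7}$$

It remains to remove the stopping. Let $\theta_n=\inf\{t:|X_n(t)-Y_n(t)|>1\}$. We apply Theorem A to $\tilde Y_n=Y_n(\cdot\wedge\theta_n)$, writing $S_n^\ell$ for its exit times.

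Given $\ell$ and $T$, choose $R\ge\ell+1$. Before $\theta_n\wedge S_n^\ell$ we have $X_n\le\ell+1$, so
$$T\wedge\theta_n\wedge S_n^\ell\le\tau/\gamma_n.$$
If $\theta_n$ is finite, then $|X_n(\theta_n)-Y_n(\theta_n)|\ge1$ by right-continuity. Hence (7) implies

$$P(\theta_n\le T\wedge S_n^\ell)\to0,\qquad \sup_{t\le T\wedge S_n^\ell}|X_n(t)-\tilde Y_n(t)|\to0\quad\text{in probability.}\tag{8}$$

Condition 2 of Theorem A follows from (8), because $c_{i,n}\to c_i$, $X_n\ge0$, and $\mu,v$ are Lipschitz. For condition 1, every jump of $\tilde Y_n$ up to time $T\wedge S_n^\ell$ equals $\eta y/(\sigma n)$ for some $(s,y)\in\Pi$. By (3),
$$E\max_{(s,y)\in\Pi}\frac{y^2}{n^2}\le\frac{K^2+\rho\gamma_nT\kappa_n(K)}{n^2}\le\frac{K^2}{n^2}+C\kappa_n(K).$$
This tends to $0$ as $n\to\infty$ and then $K\to\infty$.

Thus $\tilde Y_n\Rightarrow X$. In particular, $\lim_{\ell\to\infty}\limsup_nP(S_n^\ell\le T)=0$. So (8) gives $\sup_{t\le T}|X_n(t)-\tilde Y_n(t)|\to0$ in probability for every $T$, and $X_n\Rightarrow X$. This proves Theorem 1. ∎

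## 3. Xu's theorem

### 3.1 The hypotheses

For $0\le z\le n$, put
$$\phi_n(z)=n\gamma_n\Big[\sum_kp_{n,k}(1-z/n)^k-(1-z/n)\Big],\qquad \psi_n(z)=\gamma_n\Big[1-\sum_kq_{n,k}(1-z/n)^k\Big].$$

Conditions 4.1, 4.3 and 4.4 of [12] contain, respectively, the following assumptions.

**(X1)** The sequences $\lambda_n$, $\eta_n$, $\sigma_n$, $\gamma_n/n$, $\zeta_n$ and $\gamma_n(1-\lambda_n\eta_n)$ converge as in (H1). The $\phi_n$ are uniformly Lipschitz on bounded intervals, and $\phi_n\to\phi$, $\psi_n\to\psi$ locally uniformly.

**(X2)** We have $\lim_{K\to\infty}\limsup_n\gamma_n\sum_{k>K}kp_{n,k}=0$. For some $\alpha\in(1,2)$, we have $\sup_n\sum_kk^\alpha q_{n,k}<\infty$ and $P(L_n>r)\le C\,P(L^*>r)$ for all $n,r$, where $E(L^*)^{2\alpha}<\infty$.

**(X3)** For a fixed $\beta\ge0$, the ancestors have i.i.d. lifetimes with density
$$r\mapsto\frac{E[e^{-\beta(L_n-r)/\gamma_n};L_n>r]}{\eta_{n,\beta}},\qquad \eta_{n,\beta}=\int_0^\infty e^{-\beta r/\gamma_n}P(L_n>r)\,dr.$$

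The convergence $\zeta_n\to\zeta$ and the independence in (X3) are tacit in [12]. That paper also imposes a fractional moment bound on litters and a lower bound on $\beta$, neither of which we need. It defines the parameters of its limit through

$$\phi(z)=mz+cz^2+\int_{(0,\infty)}(e^{-zu}-1+zu)\,\nu_0(du),\qquad \psi(z)=az+\int_{(0,\infty)}(1-e^{-zu})\,\nu_1(du),$$

where $c\ge0$ and $\nu_0,\nu_1$ are the jump measures.

**Proposition 7.** *Conditions (X1)–(X3) imply (H1)–(H3), with these values of $m$ and $a$. They also imply $c=0$ and $\nu_0=\nu_1=0$.*

*Proof.* For $u\in[0,1]$ and $k\ge1$,
$$0\le(1-u)^k-1+ku\le\min\Big(ku,\binom k2u^2\Big)\le(ku)^\alpha.$$
Take $u=z/n$ and sum against $p_{n,k}$ and $q_{n,k}$. For every $K$, this gives
$$0\le\phi_n(z)-\gamma_n(1-m_n)z\le\frac{Kz^2}{2n}\gamma_n(m_n-1)+z\gamma_n\sum_{k>K}kp_{n,k},$$
$$0\le\frac{\gamma_na_n}{n}z-\psi_n(z)\le\frac{\gamma_nz^\alpha}{n^\alpha}\sum_kk^\alpha q_{n,k}.$$
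The Lipschitz assumption bounds $\gamma_n(m_n-1)=-\phi_n'(0+)$. So both differences tend to $0$, by (X2). Hence $\gamma_n(1-m_n)$ and $\gamma_na_n/n$ converge, and $\phi$ and $\psi$ are linear with these limits as slopes. Differentiating their representations twice gives $c=0$ and $\nu_0=\nu_1=0$. The slopes are therefore $m$ and $a$, which proves (H1).

Condition (H2) follows from (X2), since $\kappa_n(K)\le CK^{2-2\alpha}$ and $\sum_{k>K}kq_{n,k}\le CK^{1-\alpha}$.

Finally, the density in (X3) is at most $(\eta_n/\eta_{n,\beta})f_n$, and $\eta_n-\beta\sigma_n/\gamma_n\le\eta_{n,\beta}\le\eta_n$. This gives (H3). ∎

Combining Proposition 7 with Theorem 1 gives the main theorem of [12].

**Corollary 8** ([12, Theorem 4.5], with corrected constants). *Under Conditions 4.1, 4.3 and 4.4 of [12], if $Z_n(0)/n\Rightarrow X(0)$, then $Z_n(\gamma_n\,\cdot)/n$ converges weakly in $D(\mathbb R_+,\mathbb R_+)$ to the continuous-state branching process with immigration defined by (1).*

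### 3.2 The constants

With $c=0$ and $\nu_0=\nu_1=0$, equation (4.8) of [12] is equivalent in law to (1) with $(c_0,c_1,c_2)$ replaced by $(\lambda c_0,c_1,\lambda^2c_2)$. The two equations coincide when $\lambda=1$.

The Markov case shows that the correction is necessary. Take $\gamma_n=n$, $\lambda_n=\lambda$, $\zeta_n=\zeta$, $p_{n,1}=q_{n,1}=1$, and exponential lifetimes of rate $\lambda$. All the conditions of [12] hold, with any $\beta>0$, and $Z_n$ is a critical linear birth-and-death process with immigration. The process $X_n(t)-X_n(0)-\zeta t$ is then a martingale with bracket $\int_0^t(2\lambda X_n+\zeta/n)\,ds$.

This agrees with (1), where $c_0=\zeta$ and $c_2=2\lambda$. The printed equation gives $\lambda\zeta$ and $2\lambda^3$ instead. The extra factor can be traced to equation (3.14) of [12], whose right side jumps by $\lambda_n$, rather than by $1$, when one individual arrives.

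### 3.3 Macroscopic batches can destroy Skorokhod convergence

One cannot obtain a theorem with jumps simply by dropping the conditions that exclude them. Take $L_n=1$, $\lambda_n=\zeta_n=p_{n,1}=1$, $\gamma_n=n$, and $q_{n,n}=1/n=1-q_{n,1}$ for $n\ge2$, with ancestors as in (X3). Then $\psi_n(z)\to z+1-e^{-z}$, so $\nu_1=\delta_1$. Every condition of [12] holds except the moment bound on $q_{n,k}$.

With probability $1-e^{-1}$, a batch of $n$ immigrants arrives by time $n$. The process $X_n$ then jumps up by $1$, and jumps down by $1$ exactly $1/n$ later. Hence $(X_n)$ is not tight in $D(\mathbb R_+,\mathbb R_+)$.
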